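# An $L^1$ ergodic theorem for random and return-time sequences of subcubic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Select each integer $n$ with probability $n^{-\alpha}$. We prove that for every $\alpha<2/3$ the resulting sequence is almost surely good for the pointwise ergodic theorem on $L^1$. This was known for $\alpha\le 1/2$ and independent selections. We need only a one-sided, summable correlation bound, so the theorem also covers return times to shrinking targets. This settles the $L^1$ question of Donoso, Maass and Saavedra-Araya, and answers a question of Christ for all growth exponents below $3$.

## 1. Introduction

Let $\xi_1,\xi_2,\dots$ be $\{0,1\}$-valued random variables with
$$\sigma_n:=\mathbb P(\xi_n=1)\sim\kappa n^{-\alpha},\qquad \kappa>0,\quad 0<\alpha<1. \tag{1}$$
Write $A=\{n:\xi_n=1\}=\{a_1<a_2<\cdots\}$. For a probability-preserving system $(\mathcal X,\mu,T)$, put
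$$\mathcal A_Kf(x)=\frac1K\sum_{k\le K}f(T^{a_k}x).$$
The sequence is *$L^p$-good* if these averages converge almost everywhere for every system and every $f\in L^p$. In all cases below, $a_k\asymp k^{1/(1-\alpha)}$ almost surely.

### Previous results

**Independent selectors.** Bourgain [Bo] proved that the sequence is almost surely $L^p$-good for all $p>1$ and $\alpha<1$. The endpoint is delicate: the squares are not $L^1$-good [BM]. LaVictoire [La] proved $L^1$-goodness for $\alpha<1/2$, and Krause and Sun [KS] made this quantitative. Christ [Ch] asked whether the weak $(1,1)$ maximal inequality holds for random sequences of growth $k^m$ with $m\ge2$.

The best result to date is due to Burstein, Catani and Krause [BCK], who proved the case $\alpha=1/2$, that is, $m=2$. They suggest that their method may extend to $\alpha<2/3$, but do not prove this for any $\alpha>1/2$.

**Dependent selectors.** Donoso, Maass and Saavedra-Araya [DMaS] assume that for all $n_1<\dots<n_k$,
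$$\big|\mathbb E\,\xi_{n_1}\cdots\xi_{n_k}-\sigma_{n_1}\mathbb E\,\xi_{n_2}\cdots\xi_{n_k}\big|\le\rho(n_2-n_1)\,\mathbb E\,\xi_{n_2}\cdots\xi_{n_k}, \tag{P}$$
where $\rho$ is decreasing and summable. They prove $L^2$-goodness for $\alpha<1/2$. Their Question 1 asks for all $\alpha<1$ and $p>1$. Their Question 2 asks for $p=1$ when $\alpha<1/2$.

Donoso, Mondal and Saavedra-Araya [DMoS] proved $L^2$-goodness for all $\alpha<1$ in the special case $A=\{n:r^ny\bmod 1\in(0,n^{-\alpha})\}$. They do not treat $L^1$.

### The result

We assume only that, for some non-increasing summable $\rho:\mathbb N\to[0,\infty)$,
$$\mathbb E\,\xi_{n_1}\cdots\xi_{n_k}\le\sigma_{n_k}\prod_{i<k}\big(\sigma_{n_i}+\rho(n_{i+1}-n_i)\big)\qquad(n_1<\dots<n_k). \tag{U}$$
Independent selectors satisfy (U) with $\rho=0$, and iterating (P) gives (U). Let $\Psi(u)=u\log\log(e^e+u)$, and let $\mathcal I$ denote the invariant $\sigma$-algebra.

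**Theorem 1.** Assume (1) and (U). Almost surely there is $C_\omega<\infty$ such that the following hold for every system and every $\lambda>0$.

**(a)** If $\alpha<2/3$, then for every $f\in L^1$,
$$\mu\{\sup_K|\mathcal A_Kf|>\lambda\}\le C_\omega\|f\|_1/\lambda,$$
and $\mathcal A_Kf\to\mathbb E_\mu(f\mid\mathcal I)$ almost everywhere.

**(b)** For every $\alpha<1$,
$$\mu\{\sup_K|\mathcal A_Kf|>\lambda\}\le C_\omega\int\Psi(|f|/\lambda)\,d\mu.$$
The same convergence holds whenever $\int\Psi(|f|)\,d\mu<\infty$, and in particular on $L^p$ for all $p>1$.

Part (a) is new even for independent selectors when $1/2<\alpha<2/3$. It answers Christ's question for $2<m<3$. Parts (a) and (b) answer Questions 2 and 1 of [DMaS] in the full generality in which they were posed. For independent selectors, (b) is a simple variant of Christ's argument. We do not settle the $L^1$ problem for $\alpha\ge2/3$.

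Condition (P) holds for $\xi_n(y)=1_{E_n}(S^ny)$ when the $E_n$ are intervals and $S$ is multiplication by an integer $r\ge2$ modulo $1$, or the Gauss map [DMaS]. For example, for $\alpha<2/3$ and almost every $y$, the sequence $\{n:0<2^ny\bmod1<n^{-\alpha}\}$ is $L^1$-good.

### Method

The starting point is the idea of [DMoS]: split the selectors at scale $N$ into $O(\log N)$ classes to which estimates for independent variables apply. Recombining the classes by the triangle inequality loses a logarithm, which cannot be afforded on $L^1$. We use two such splittings that lose only a constant.

- In Section 2 we split an independent random set into about $\log N$ pieces. Their Fourier square function has no logarithmic loss. The interactions between four distinct pieces have a power saving on sparse functions.
- In Section 3 we split a dependent set into $O(\log N)$ separated layers of geometrically decreasing density. Each layer is dominated by an independent set, by the minimal-fragment argument of Park and Pham [PP].

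The reduction to a logarithm-free estimate for sparse functions appears in [BCK], building on [UZ, Ch]. That paper also uses sampling. Our sampling and chaining follow Maurey's empirical method, as used for restricted isometries in [RV, HR].

**Notation.** Throughout, $N$ is a large power of $2$, and
$$L=\log N,\qquad I=I_N=[N,2N)\cap\mathbb Z,\qquad M=N^{1-\alpha},\qquad s=\lfloor N^\alpha L^2\rfloor.$$
We write $a\lesssim b$ for $a\le Cb$, and $a\lessapprox b$ for $a\le CL^Cb$. Constants may depend on $\alpha$, $(\sigma_n)$ and $\rho$. For a function on $\mathbb Z$, put $\widehat f(\theta)=\sum_nf(n)e^{-2\pi in\theta}$.

## 2. Independent selectors

Let $N^{-\alpha}L^{-2}\le p\le N^{-\alpha}L$ and $V=pN$. Let $W\subset I$ contain each point independently with probability $p$, and put $X=1_W-p1_I$. All estimates are uniform in $p$.

A *selector kernel* is the restriction $Z$ of $X$ to a fixed subinterval of $I$, or the reflection $n\mapsto Z(-n)$ of such a restriction. By Bernstein's inequality, for a fixed real function $d$, with probability at least $1-2e^{-u}$,
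$$|\langle Z,d\rangle|\lesssim\sqrt{pu}\,\|d\|_2+u\|d\|_\infty. \tag{2}$$
A union bound and integration give, for a fixed finite family $\mathcal D$ and $u=\log(2|\mathcal D|)$,
$$\mathbb E\max_{d\in\mathcal D}|\langle Z,d\rangle|\lesssim\sqrt{pu}\,\max_{\mathcal D}\|d\|_2+u\max_{\mathcal D}\|d\|_\infty. \tag{3}$$
Apply (2) to sines and cosines with frequencies in a grid of mesh $N^{-3}$. Since $\widehat Z$ is $4\pi N^2$-Lipschitz and bounded by $N$, we get
$$\mathbb P\big(\|\widehat Z\|_\infty>C\sqrt{VL}\big)\le N^{-2},\qquad\mathbb E\|\widehat Z\|_\infty\lesssim\sqrt{VL}. \tag{4}$$

Call a real function *sparse* if it is supported on at most $s$ points of $[1,N]$. On sparse functions the logarithm in (4) can be removed.

**Proposition 2.** If $\alpha<2/3$, then with probability $1-o(1)$,
$$\|X*f\|_2\le C\sqrt V\,\|f\|_2\quad\text{for all sparse }f.$$

For the rest of this section, assume $\delta:=1-3\alpha/2>0$. Define
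$$\|K\|_{(s)}=\sup\{|\langle K*f,h\rangle|:\ f,h\text{ sparse},\ \|f\|_2,\|h\|_2\le1\}.$$

### 2.1. A power saving

**Lemma 3.** Let $Y$ be a fixed, real, finitely supported function with $\|\widehat Y\|_\infty\le1$ and $\|Y\|_\infty\le N^{-1/2}$. For every selector kernel $Z$,
$$\mathbb E\|Z*Y\|_{(s)}\lessapprox\sqrt V\,N^{-\delta/4}.$$

**Proof.** Let $J$ be the interval carrying $Z$. All functions of $n$ below are restricted to $J$. Put $b=s/\sqrt N$. Then
$$ps\lessapprox1,\qquad b\lessapprox\sqrt V\,N^{-\delta},\qquad VN^{-\delta}\ge1. \tag{5}$$

*Step 1: flat functions.* If $f$ is sparse and $\|f\|_2\le1$, then
$$f=\int_0^1\operatorname{sgn}(f)1_{\{|f|>u\}}\,du,\qquad\int_0^1|\{|f|>u\}|^{1/2}du\le\int_0^1\min(\sqrt s,1/u)\,du\lesssim L.$$
At the cost of a factor $O(L^2)$, we may therefore take the supremum only over pairs with $|f|=|E|^{-1/2}1_E$ and $|h|=|F|^{-1/2}1_F$, where $E,F\subset[1,N]$ have at most $s$ points.

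For such a pair, set
$$G(z)=\sum_yY(y-z)h(y),\qquad H=Y*f.$$
Both functions have $\ell^2$ norm at most $1$ and supremum norm at most $\sqrt{s/N}$. We have $\langle Z*Y*f,h\rangle=\langle Z,c\rangle$, where
$$c(n)=\sum_xf(x)G(x+n)=\sum_yh(y)H(y-n).$$
In particular $\|c\|_\infty\le1$ and $\|c\|_2\le\sqrt s$. Define also
$$w(n)=\sum_{x\in E}G(x+n)^2+\sum_{y\in F}H(y-n)^2.$$
Then
$$0\le w\le2,\qquad\sum_nw(n)\le2s,\qquad|\langle Z,w\rangle|\le2b\|\widehat Z\|_\infty. \tag{6}$$
For the last bound, the first half of $w$ contributes
$$|\langle Z*1_E,G^2\rangle|\le\|\widehat Z\|_\infty\sqrt s\,\|G\|_\infty\|G\|_2\le b\|\widehat Z\|_\infty,$$
and the second half is symmetric.

*Step 2: sampling.* For $(x,y)\in E\times F$, let
$$K_n(x,y)=|E||F|\,f(x)h(y)Y(y-x-n).$$
Then $|K_n|\le b$, and $K_n$ has mean $c(n)$ under the uniform measure. Decompose
$$K_n(x,y)=c(n)+K_n^1(x)+K_n^2(y)+K_n^{12}(x,y),$$
where each of the last three terms has mean zero in each of its variables. These terms are bounded by $4b$. The mean of $K_n$ over $y$ is $|E|f(x)G(x+n)$, so $K_n^1$ has variance at most $w(n)$. The same holds for $K_n^2$.

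Given $m\ge1$, choose $x_1,\dots,x_m\in E$ and $y_1,\dots,y_m\in F$ independently and uniformly. Set
$$c_m(n)=m^{-2}\sum_{i,j}K_n(x_i,y_j).$$
With probability $1-O(1/N)$, the following hold simultaneously for all $n\in J$.

- By Bernstein's inequality, the sample means of $K_n^1$ and $K_n^2$ are $O(\sqrt{Lw(n)/m}+Lb/m)$.
- By Hoeffding's inequality, $m^{-1}\sum_iK_n^{12}(x_i,y)=O(b\sqrt{L/m})$ for every $y\in F$.
- This last function of $y$ has mean zero. By Hoeffding's inequality conditionally on the $x_i$, its average over the $y_j$ is $O(Lb/m)$.

For each $f,h,m$ we can thus fix a sample, not depending on $Z$, such that
$$|c_m-c|\le C_1\big(\sqrt{Lw/m}+Lb/m\big)\quad\text{on }J.$$
The function $c_m$ is determined by $|E|$, $|F|$, the sample points, and the signs of $f,h$ at those points. As $f,h$ vary, there are at most $s^2(2N)^{2m}$ such functions.

Let $u_m=c_m1_{\{|c_m|>2C_1Lb/m\}}$. Then
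$$|u_m-c|\lessapprox\sqrt{w/m}+b/m. \tag{7}$$
Where $u_m\ne0$, we have $|c_m|\le|c|+C_1\sqrt{Lw/m}+|c_m|/2$. By (6), it follows that $\|u_m\|_2\lessapprox\sqrt s$.

*Step 3: chaining.* Let $m_0$ be a power of $2$ within a factor $2$ of $VN^{-\delta/2}$. Put $d_1=u_1$, and $d_m=u_m-u_{m/2}$ for $m=2,4,\dots,m_0$. As $f,h$ vary, $d_m$ ranges over a fixed family of size $e^{O(mL)}$, and
$$\|d_m\|_2\lessapprox\sqrt s,\qquad\|d_m\|_\infty\lessapprox m^{-1/2}+b/m.$$
By (3) and (5), summing over these dyadic $m$,
$$\mathbb E\sup_{f,h}|\langle Z,u_{m_0}\rangle|\lessapprox\sum_m\big(\sqrt{mps}+\sqrt m+b\big)\lessapprox\sqrt V\,N^{-\delta/4}.$$

*Step 4: the remainder.* On $J$ we have $|Z|\le Z+2p$. Put
$$U=\sum_{n\in J}(Z(n)+2p),\qquad U'=2b\|\widehat Z\|_\infty+4ps.$$
These variables do not depend on $f,h$. We have $\sum|Z|\le U$, and $\sum|Z|w\le U'$ by (6). Also $\mathbb EU\le2V$, and $\mathbb EU'\lessapprox VN^{-\delta}$ by (4) and (5). From (7) and Cauchy–Schwarz,
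$$\mathbb E\sup_{f,h}|\langle Z,c-u_{m_0}\rangle|\lessapprox\sqrt{\frac{\mathbb EU\;\mathbb EU'}{m_0}}+\frac{b\,\mathbb EU}{m_0}\lessapprox\sqrt V\,N^{-\delta/4}.\qquad\square$$

**Lemma 4.** Let $Z_1,\dots,Z_4$ be independent selector kernels. Outside an event of probability $\lessapprox N^{-\delta/8}$,
$$\|Z_1*Z_2*Z_3*Z_4\|_{(s)}\le V^2N^{-\delta/8}.$$

**Proof.** For a fixed real $K$ supported in $[-4N,4N]$, (2) and a union bound give
$$\|Z*K\|_\infty\lessapprox\sqrt p\,\|K\|_2+\|K\|_\infty$$
with probability $1-O(1/N)$. Apply this conditionally, first to $K=Z_1$ and then to $K=Z_1*Z_2$. Using (4) and $\|K\|_2\le\|\widehat K\|_\infty$, we obtain with probability $1-O(1/N)$
$$\|Z_1*Z_2\|_\infty\lessapprox\sqrt{pV}+1,\qquad\|Z_1*Z_2*Z_3\|_\infty\lessapprox\sqrt p\,V+1,$$
as well as $\|\widehat Z_1\widehat Z_2\widehat Z_3\|_\infty\lessapprox V^{3/2}$.

Since $\alpha<2/3$, we have $\sqrt p\,V=V^{3/2}N^{-1/2}\ge1$. Hence, for a suitable $C$,
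$$Y=(CL^CV^{3/2})^{-1}Z_1*Z_2*Z_3$$
satisfies the hypotheses of Lemma 3. Condition on $Z_1,Z_2,Z_3$, apply that lemma to $Z_4$, and use Markov's inequality. $\square$

### 2.2. Proof of Proposition 2

Let $R$ be a power of $2$ with $L\le R<2L$. Split $I$ into $R$ equal intervals, and write $X=X_1+\dots+X_R$ accordingly. We first show that, with probability $1-o(1)$,
$$\sup_\theta\sum_{i=1}^R|\widehat X_i(\theta)|^2\lesssim V. \tag{8}$$

Fix $\theta$, and put $v=V/R$ and $U_i=\operatorname{Re}\widehat X_i(\theta)$. Bernstein's inequality gives
$$\mathbb P(|U_i|>u)\le2e^{-u^2/(4v)}\qquad(0\le u\le v).$$
The independent variables $U_i'=\min(|U_i|,v)$ therefore satisfy $\mathbb E\exp((U_i')^2/(8v))\le3$. Consequently
$$\mathbb P\Big(\sum_iU_i^2>56V\Big)\le3^Re^{-7R}+2Re^{-v/4}\lesssim N^{-5}.$$
The same holds for imaginary parts. A union bound over a grid of mesh $N^{-3}$, together with the Lipschitz bound, proves (8).

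With probability $1-o(1)$, the conclusion of Lemma 4 also holds for all $O(R^4)$ choices of four distinct $X_i$, each possibly reflected. Fix an outcome with both properties.

For real numbers $z_1,\dots,z_R$, let $S_k=\sum_iz_i^k$, and let $e_4(z)$ be the fourth elementary symmetric polynomial. Newton's identity reads
$$24e_4=S_1^4-6S_1^2S_2+3S_2^2+8S_1S_3-6S_4.$$
Since $|S_3|\le S_2^{3/2}$ and $S_4\le S_2^2$, Young's inequality gives
$$S_1^4\le48e_4+CS_2^2, \tag{9}$$
where $C$ is absolute.

Let $f$ be sparse with $\|f\|_2=1$. Then $d\nu=|\widehat f(\theta)|^2d\theta$ is a probability measure. Take $z_i=\operatorname{Re}\widehat X_i(\theta)$. The conjugate of $\widehat X_i$ is the transform of the reflection of $X_i$. Hence $\int e_4(z)\,d\nu$ is a combination, with bounded coefficients, of $O(R^4)$ terms $\langle Z_1*Z_2*Z_3*Z_4*f,f\rangle$ covered by Lemma 4. By (8) and (9),
$$\int(\operatorname{Re}\widehat X)^4d\nu\lesssim R^4V^2N^{-\delta/8}+V^2\lesssim V^2.$$
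The same argument applies to $\operatorname{Im}\widehat X$. Therefore
$$\|X*f\|_2^2=\int|\widehat X|^2d\nu\le\Big(\int|\widehat X|^4d\nu\Big)^{1/2}\lesssim V.\qquad\square$$

## 3. Dependent selectors

A random set $B$ is *$q$-spread* if $\mathbb P(T\subset B)\le q^{|T|}$ for every finite set $T$. Put $A_N=A\cap I_N$.

### 3.1. Splitting into layers

**Lemma 5.** There are constants $C$ and $\eta\in(0,1)$, and a partition of $A_N$ into random sets $B_{k,i}$ ($k\ge0$, $i\in\{0,1\}$), such that $B_{k,i}$ is $CN^{-\alpha}\eta^k$-spread.

**Proof.** Cut $I$ into consecutive blocks of length $\ell=\lceil N^\alpha\rceil$, the last possibly shorter. Let $B_{k,i}$ consist of those $n\in A_N$ whose block has parity $i$ and contains exactly $k$ points of $A_N$ before $n$.

Put $p_*=\max_I\sigma_n\lesssim N^{-\alpha}$. Choose a constant $K\ge1$ such that $\ell p_*+\|\rho\|_1\le K$ for all $N$, and let $\lambda=1/(2K)$.

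The event $T\subset B_{k,i}$ is possible only if the points of $T$ lie in distinct blocks of parity $i$. In that case, let $P_n$ be the part of the block of $n$ that precedes $n$. Then
$$\mathbb P(T\subset B_{k,i})\le(1+\lambda)^{-k|T|}\,\mathbb E\prod_{n\in T}\Big(\xi_n\prod_{m\in P_n}(1+\lambda\xi_m)\Big).$$

Expand the product and apply (U) to each monomial. The index following $n\in T$ in a monomial, if there is one, is at distance at least $\ell$. The factor attached to $n$ is therefore at most
$$p_*+\rho(\ell)\le p_*+\|\rho\|_1/\ell\lesssim N^{-\alpha}.$$
A choice of $j$ indices in $P_n$ is determined by the $j$ gaps leading up to $n$, each at most $\ell$. The sum of their factors over all such choices is at most
$$\lambda^j\Big(\sum_{g=1}^\ell(p_*+\rho(g))\Big)^j\le2^{-j}.$$
Summing over $j$ for each $n\in T$ bounds the expectation by $(CN^{-\alpha})^{|T|}$. Take $\eta=(1+\lambda)^{-1}$. $\square$

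### 3.2. Comparing a layer with an independent set

The next lemma is a high-probability form of the selector-process theorem of Park and Pham [PP]. We adapt their argument and include the proof.

**Lemma 6.** Let $\mathcal C$ be a family of functions $c:I\to[0,\tau]$, and let $\Phi(S)=\sup_{c\in\mathcal C}\sum_{n\in S}c(n)$. Let $W\subset I$ contain each point independently with probability $p=8q\in(0,1)$. If $\mathbb P(\Phi(W)\le1)\ge1/2$, then every $q$-spread random set $B\subset I$ satisfies
$$\mathbb P(\Phi(B)>3)\le4\cdot2^{-1/(2\tau)}.$$

**Proof.** Call a set $S$ *bad* if $\Phi(S)>3$, and a set $W$ *good* if $\Phi(W)\le1$. For each bad $S$, fix $c\in\mathcal C$ with $\sum_Sc>3$. Order $S$ so that its weights satisfy $c_1\ge\dots\ge c_{|S|}$, and put $c_{|S|+1}=0$. Let $S_k$ be the set of its first $k$ points.

For bad $S$ and $0\le j\le|S|$, call $(S,j)$ *$W$-admissible* if
$$|S_k\cap W|\ge k/2\qquad\text{for all }j<k\le|S|.$$
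If $W$ is good and $(S,j)$ is $W$-admissible, then
$$1\ge\sum_k(c_k-c_{k+1})|S_k\cap W|\ge\frac12\sum_{k>j}k(c_k-c_{k+1})>\frac{3-j\tau}2.$$
Thus $j>1/\tau$.

Given bad $S$ and good $W$, consider all $W$-admissible pairs $(S',j)$ with $S'_j\subset W\cup S$. The pair $(S,|S|)$ is one of them. Choose one minimizing $j$ and, subject to that, minimizing $t=|S'_j\setminus W|$. Put
$$T(S,W)=S'_j\setminus W\subset S.$$
Since $(S',j-1)$ is not admissible, $|S'_j\cap W|<j/2$. Hence $t>j/2>1/(2\tau)$.

*Claim.* For fixed $j$, $t$ and $U\subset I$, at most $2^j$ sets $T=T(S,W)$ arise with these parameters and with $W\cup T=U$.

To prove this, fix one occurrence, with good set $W^*$ and chosen pair $(S^*,j)$. Consider any occurrence $T=T(S,W)$. For $k>j$,
$$|S^*_k\cap W|\ge|S^*_k\cap U|-t=|S^*_k\cap W^*|\ge k/2.$$
Also $S_j^*\subset U\subset W\cup S$. So $(S^*,j)$ was a candidate in the definition of $T(S,W)$, and minimality gives $|S_j^*\setminus W|\ge t$. Since $S_j^*\setminus W\subset T$ and $|T|=t$, we get $T\subset S_j^*$. This proves the claim.

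Let $\mathcal T(W)=\{T(S,W):S\text{ bad}\}$. For each good $W$, every bad set contains a member of $\mathcal T(W)$. Therefore
$$\mathbb P(B\text{ bad})\le\sum_{T\in\mathcal T(W)}q^{|T|}.$$
Let $\pi$ be the law of the independent random set. For disjoint $W,T$ we have $\pi(W)\le p^{-|T|}\pi(W\cup T)$. Averaging over good $W$ and using the claim,
$$\frac12\mathbb P(B\text{ bad})\le\sum_{t>1/(2\tau)}\ \sum_{j<2t}2^j\Big(\frac qp\Big)^t\sum_U\pi(U)\le\sum_{t>1/(2\tau)}2^{-t}\le2\cdot2^{-1/(2\tau)}.\qquad\square$$

### 3.3. The single-scale estimate

**Proposition 7.** There is a constant $C_2$ such that, almost surely, the following holds for all sufficiently large dyadic $N$. If $f\ge0$ is supported in an interval of $N$ integers, then
$$\Big\|\big(M^{-1}1_{A_N}*f-C_2N^{-1}\|f\|_1\big)_+\Big\|_2^2\le C_2^2\,\frac\Lambda M\,\|f\|_2^2 \tag{10}$$
with $\Lambda=L$. If $\alpha<2/3$ and $|\operatorname{supp}f|\le s$, then (10) holds with $\Lambda=1$.

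**Proof.** By translation, assume that $f$ is supported in $[1,N]$. We treat the two cases together, with $f$ ranging over the relevant class.

Apply Lemma 5 to singletons and take a union bound. For some $k_0\lesssim L$, all layers with $k>k_0$ are empty outside an event of probability $1/N$. For $k\le k_0$, the layer $B_{k,i}$ is $q_k$-spread, where
$$q_k=N^{-\alpha}\max(C\eta^k,L^{-2}).$$
Put $p_k=8q_k$ and $D_k=C'\sqrt{p_kN\Lambda}$, with $C'$ large.

Let $W$ be an independent random subset of $I$ of density $p_k$. Use (4) when $\Lambda=L$, and Proposition 2 when $\Lambda=1$. With probability at least $1/2$,
$$\langle1_W*f,h\rangle\le p_k\|f\|_1\|h\|_1+D_k\|f\|_2\|h\|_2 \tag{11}$$
for all $f$ in the class and all finitely supported $h\ge0$.

Apply Lemma 6 to the functions
$$c_{f,h}(n)=\frac{\sum_xf(x)h(x+n)}{p_k\|f\|_1\|h\|_1+D_k\|f\|_2\|h\|_2}\in[0,1/D_k]\qquad(f,h\ne0).$$
It shows that (11) holds with $B_{k,i}$ in place of $W$ and an extra factor $3$, outside an event of probability $4\cdot2^{-D_k/2}\le N^{-2}$.

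The losses are summable over the layers:
$$\sum_{k\le k_0}p_k\lesssim N^{-\alpha},\qquad\sum_{k\le k_0}D_k\lesssim\sqrt{M\Lambda}\sum_{k\le k_0}\big(\eta^{k/2}+L^{-1}\big)\lesssim\sqrt{M\Lambda}.$$
So, with probability $1-O(1/N)$, for all such $f,h$,
$$\langle M^{-1}1_{A_N}*f,h\rangle\le C_2N^{-1}\|f\|_1\|h\|_1+C_2\sqrt{\Lambda/M}\,\|f\|_2\|h\|_2.$$
Taking $h$ to be the positive part in (10) gives (10). The Borel–Cantelli lemma finishes the proof. $\square$

## 4. Convergence for bounded functions

Put $\beta_K=\sum_{n\le K}\sigma_n\sim\kappa K^{1-\alpha}/(1-\alpha)$.

**Lemma 8.** Almost surely, $|A\cap[1,K]|\sim\beta_K$, and $\mathcal A_Kf\to\mathbb E_\mu(f\mid\mathcal I)$ almost everywhere for every system and every bounded $f$.

**Proof.** Suppose $0\le\lambda_n\le\lambda$ and $\lambda\|\rho\|_1<1$. We claim that
$$\mathbb E\prod_{n\le K}(1+\lambda_n\xi_n)\le\prod_{n\le K}\Big(1+\frac{\lambda_n\sigma_n}{1-\lambda\|\rho\|_1}\Big). \tag{12}$$
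Expand the left side, apply (U), and expand each factor $\sigma+\rho$. In a resulting term, call an index a *root* if it carries a factor $\sigma$. The largest index is always a root. Each root is preceded by a possibly empty chain of non-roots, each carrying $\rho$ of its gap to the next index. For a fixed set of roots, summing over these chains gives at most $\sum_{j\ge0}(\lambda\|\rho\|_1)^j$ per root. This proves (12).

Let $0\le v_n\le2$ and $u=\beta_K^{-1/2}$. Take $\lambda_n=e^{uv_n}-1=uv_n+O(u^2)$ in (12). For large $K$ this gives $\mathbb E\exp\big(u\sum_{n\le K}v_n(\xi_n-\sigma_n)\big)\lesssim1$. Hence
$$\mathbb P\Big(\sum_{n\le K}v_n(\xi_n-\sigma_n)>\beta_K^{3/4}\Big)\lesssim e^{-\beta_K^{1/4}}. \tag{13}$$
Condition (U) also gives $\operatorname{Var}\sum_{n\le K}\xi_n\le(1+2\|\rho\|_1)\beta_K$. Thus $|\sum_{n\le K}(\xi_n-\sigma_n)|\le\beta_K^{3/4}$ outside an event of probability $O(\beta_K^{-1/2})$.

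Combine this with (13) for $v_n=1\pm\cos2\pi n\theta$ and $v_n=1\pm\sin2\pi n\theta$, with $\theta$ in a grid of mesh $K^{-3}$. With probability $1-O(\beta_K^{-1/2})$,
$$\sup_\theta\Big|\sum_{n\le K}(\xi_n-\sigma_n)e^{2\pi in\theta}\Big|\lesssim\beta_K^{3/4}. \tag{14}$$
Almost surely, for every rational $\gamma>1$, (14) holds for $K=\lfloor\gamma^j\rfloor$ and all large $j$. Fix such an outcome.

Let $f\ge0$ be bounded. By the spectral theorem, the functions $\beta_K^{-1}\sum_{n\le K}(\xi_n-\sigma_n)f\circ T^n$ have square-summable $L^2$ norms along each of these sequences. They therefore tend to $0$ almost everywhere along each sequence. Birkhoff's theorem and summation by parts give $\beta_K^{-1}\sum_{n\le K}\sigma_nf\circ T^n\to\mathbb E_\mu(f\mid\mathcal I)$. Hence
$$\beta_K^{-1}\sum_{n\le K}\xi_nf\circ T^n\longrightarrow\mathbb E_\mu(f\mid\mathcal I)$$
almost everywhere along $K=\lfloor\gamma^j\rfloor$.

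The sums are monotone in $K$, and ratios of consecutive normalizations tend to $\gamma^{1-\alpha}$. Letting $\gamma\downarrow1$ gives convergence along all $K$. The case $f=1$ gives the counting statement. Dividing by it and using linearity proves the lemma. $\square$

## 5. Proof of Theorem 1

Fix an outcome for which Proposition 7 and Lemma 8 hold. Constants may now depend on this outcome. In particular, $|A_N|\lesssim M$. Let $\Theta(u)=u$ in case (a), and $\Theta=\Psi$ in case (b).

### The maximal inequality on $\mathbb Z$

We show that for finitely supported $f\ge0$,
$$\Big|\Big\{x:\sup_{N\text{ dyadic}}M^{-1}(1_{A_N}*f)(x)>4(7C_2+1)\Big\}\Big|\lesssim\sum_x\Theta(f(x)). \tag{15}$$
Each single scale is bounded on $\ell^1$, so we may discard finitely many $N$. We thus assume that (10) holds, that $7N^\alpha L\le s$, and that $M/L$ grows geometrically with $N$.

Let $f^*$ be the centered Hardy–Littlewood maximal function. Define
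$$\Omega=\{f^*>1\}\cup\bigcup_N\big(A_N+\{f>M\}\big).$$
Then
$$|\Omega|\lesssim\|f\|_1+\sum_x\sum_{N:\,M<f(x)}M\lesssim\|f\|_1.$$

For each $N$, partition $\mathbb Z$ into intervals $Q$ of length $N$. Call $Q$ *light* if $\sum_Qf\le7N$. For light $Q$, put
$$f^0_{N,Q}=f1_Q1_{\{f\le M/L\}},\qquad f^1_{N,Q}=f1_Q1_{\{M/L<f\le M\}},$$
and
$$E^i_{N,Q}=\{M^{-1}1_{A_N}*f^i_{N,Q}>7C_2+1\}\qquad(i=0,1).$$

Let $x\notin\Omega$. Values $f>M$ do not contribute to $(1_{A_N}*f)(x)$. At most two intervals $Q$ meet $x-I_N$. Both lie in $[x-3N,x+3N]$, so both are light. Consequently the set in (15) is contained in $\Omega\cup\bigcup_{i,N,Q}E^i_{N,Q}$.

By (10) with $\Lambda=L$,
$$\sum_{N,Q}|E^0_{N,Q}|\lesssim\sum_{x:\,f(x)>0}f(x)^2\sum_{N:\,M/L\ge f(x)}\frac LM\lesssim\|f\|_1.$$

Since $Q$ is light, $|\operatorname{supp}f^1_{N,Q}|\le7NL/M\le s$. In case (a), we may therefore use (10) with $\Lambda=1$:
$$\sum_{N,Q}|E^1_{N,Q}|\lesssim\sum_{x:\,f(x)>0}f(x)^2\sum_{N:\,M\ge f(x)}\frac1M\lesssim\|f\|_1.$$

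In case (b), Markov's inequality gives $|E^1_{N,Q}|\lesssim\|f^1_{N,Q}\|_1$. If $M/L<u\le M$, then $u\le M\lesssim u\log(e+u)$. This allows only $O(\log\log(e^e+u))$ dyadic values of $N$. Hence
$$\sum_{N,Q}|E^1_{N,Q}|\lesssim\sum_x\Psi(f(x)).$$
This proves (15) in both cases.

### Transference and convergence

We use Calderón's transference argument. Let $f$ now be a function on a system. Apply (15), restricted to $N\le N_1$, to the sequence $k\mapsto|f(T^{H-k}x)|$, $0\le k\le H$, extended by zero. Integrate in $x$, divide by $H$, and let $H\to\infty$ and then $N_1\to\infty$. This gives
$$\mu\Big\{\sup_NM^{-1}\sum_{n\in A_N}|f|\circ T^n>4(7C_2+1)\Big\}\lesssim\int\Theta(|f|)\,d\mu.$$

By Lemma 8, $K\asymp a_K^{1-\alpha}$. Summing a geometric series shows that $\sup_K|\mathcal A_Kf|$ is at most a constant times the supremum above. Since $\Theta(Cu)\lesssim_C\Theta(u)$, rescaling yields
$$\mu\{\sup_K|\mathcal A_Kf|>\lambda\}\le C_\omega\int\Theta(|f|/\lambda)\,d\mu.$$

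Finally, suppose $\int\Theta(|f|)\,d\mu<\infty$. Lemma 8 gives convergence for the bounded function $f1_{\{|f|\le r\}}$. For the remainder $g_r=f1_{\{|f|>r\}}$, dominated convergence gives $\int\Theta(|g_r|/\lambda)\,d\mu\to0$ as $r\to\infty$, for every $\lambda>0$. Thus $\sup_K|\mathcal A_Kg_r|$ and $\mathbb E_\mu(g_r\mid\mathcal I)$ both tend to $0$ in measure. It follows that $\mathcal A_Kf\to\mathbb E_\mu(f\mid\mathcal I)$ almost everywhere. $\square$
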